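\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_{2}(\mathbb{Z})}
\newcommand{\SLN}{\mathrm{SL}_{2}(\mathbb{Z}/N)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ev}[1]{\mathbf{e}_{#1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wk}[1]{\mathcal{M}_{#1}(\rho)}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\PS}{\mathbf{P}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1:} {\itshape #2}\par\medskip}

\begin{document}

\title[Admissible characters for modular categories]{Admissible characters exist for every unitary modular category}
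\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every unitary modular category has an admissible character vector, that is, a vector-valued modular function with the prescribed modular data, a unique vacuum and nonnegative integer multiplicities. There is one at every allowed central charge above an absolute constant times $P\log(2\dim\cat)$, where $P$ is the largest prime power dividing the order of the twist. This is deduced from a complete solution of the positivity and integrality problem of Bantay and Gannon: four explicit tests on a representation of the modular group are necessary and sufficient for it to have an admissible vector with linearly independent components. The bound obtained for general representations is optimal up to an absolute constant, and the logarithm is needed already for modular categories.
\end{abstract}

\maketitle

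\section{Introduction}

The characters of a unitary Rational Conformal Field Theory form a vector-valued modular function \cite{Zh} with nonnegative integer coefficients, whose most singular term is the single vacuum state. The multiplier of this function depends only on the central charge $c$ and on the modular category of the theory \cite{Hu}. According to the reconstruction conjecture (see \cite{EG,TW}), every unitary modular category comes from such a theory. The first thing to ask of a given category is therefore whether its would-be characters exist at all. Functions with the properties just listed are called admissible, and the search for them goes back to \cite{MMS}.

Bantay and Gannon \cite{BG} showed how to compute all vector-valued modular functions with a given multiplier $\rho$. They also found conditions that $\rho$ must satisfy if one of these is to be nonnegative and integral. One of them, the congruence property, rested on a conjecture that has since been proved by Calegari, Dimitrov and Tang \cite{CDT}. Existence, on the other hand, has been treated case by case: in small rank \cite{CM,TW,Ra}, and for particular exotic categories \cite{EG,GM}. The largest survey we know of is that of Wang, Huang and Lee \cite{WHL}. They find admissible vectors with $c\le16$ for each of 613 modular data of rank at most 12, and ask how large a central charge a given datum requires. The general problem is hard for two reasons. The denominators of a rational solution cannot be cleared by rescaling, since the vacuum must occur exactly once. And positivity is an infinite set of conditions.

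In this paper we prove that admissible vectors exist for every unitary modular category $\cat$. They exist at every central charge in the correct class modulo 8 with
\[
c\;\ge\;C\,P\,\log\left(2\dim\cat\right),
\]
where $C$ is an absolute constant and $P$ is the largest prime power dividing the order of the twist. They can be chosen to have nonnegative Virasoro multiplicities and no currents. Thus the reconstruction conjecture holds at the level of characters; we do not construct the Vertex Operator Algebras themselves. More generally, we determine exactly which representations have an admissible vector with linearly independent components. The conditions of \cite{BG} become sufficient once their nonnegativity test is refined and one further test, on denominators, is added.

Section \ref{sec:tests} states the four tests and the results for general representations, and shows that the tests are necessary. Sufficiency takes three steps. Section \ref{sec:lift} constructs integral forms with a prescribed singular part, with no control over their size. Section \ref{sec:round} shows that their remaining coefficients can be moved close to those of any target form, and Section \ref{sec:pos} builds a positive target out of Poincar\'e series. Section \ref{sec:cat} applies this to modular categories. The examples of Section \ref{sec:ex} show how far the bounds are sharp. An appendix supplies the scalar factor used to remove the currents.

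\section{Admissible vectors}\label{sec:tests}

Let $\rho:\SL\to\mathrm{GL}_d(\C)$ be a matrix representation that is trivial on $-1$. Put $S=\rho\sm{0}{-1}{1}{0}$ and $T=\rho\sm1101$, and assume that $T$ is diagonal of finite order. Rows are labelled $0,\dots,d-1$, and $\ev{i}$ are the standard basis vectors. We write $q=e^{2\pi i\tau}$ and $(q)_\infty=\prod_{n\ge1}(1-q^n)$. The symbols $E_k$, $\eta$, $\Delta$ and $J=q^{-1}+196884q+\cdots$ have their usual meaning, and $C,C_0,C_1,\dots$ are absolute constants.

For even $k$, let $\wk{k}$ be the space of holomorphic maps $f$ from the upper half-plane to $\C^d$ such that $f|_k\gamma=\rho(\gamma)f$ for all $\gamma\in\SL$, and such that the exponents in
\[
f=\sum_{n\in\Q}f[n]\,q^n
\]
are bounded below. Here $n$ is the true exponent, so $Tf[n]=e^{2\pi in}f[n]$. The \textit{singular part} of $f$ is the sum of the terms with $n<0$, and $M_k(\rho)$ is the subspace on which it vanishes. We call $f$ \textit{integral} if all $f[n]$ lie in $\Z^d$.

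A vector $\X\in\wk{0}$ is \textit{admissible of central charge $c$} if its coefficients are nonnegative integers, none of its components vanishes identically, and
\[
\X=q^{-c/24}\,\ev0+\text{higher powers of }q .
\]
This forces $T_{00}=e^{-2\pi ic/24}$, and we call such values of $c$ \textit{allowed}.

Write $\zeta_N=e^{2\pi i/N}$, let $\sigma_\ell$ be the automorphism $\zeta_N\mapsto\zeta_N^\ell$ of $\Q(\zeta_N)$, and for $\gamma\in\SLN$ put $\gamma^{(\ell)}=\sm{\ell}{0}{0}{1}\gamma\sm{\ell}{0}{0}{1}^{-1}$. Let $N_p$ be the largest power of the prime $p$ dividing $N$. A number is \textit{$p$-integral} if it is integral at every prime above $p$.

\stmt{Congruence test}{the kernel of $\rho$ contains $\Gamma(N)$ for some $N$.}

\stmt{Rationality test}{the matrices $\rho(\gamma)$ have entries in $\Q(\zeta_N)$, and $\sigma_\ell\rho(\gamma)=\rho(\gamma^{(\ell)})$ for all $\ell$ coprime to $N$.}

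\stmt{Denominator test}{for every prime $p$ and every $\gamma\in\Gamma_0(N_p)$, the vector $\rho(\gamma)\ev0$ is $p$-integral.}

\stmt{Positivity test}{there are eigenvectors $\vv_1=\ev0,\vv_2,\dots,\vv_r$ of $T$, with nonnegative rational entries, such that for each $i$ the sequence $(S\vv_1)_i,\dots,(S\vv_r)_i$ has a first nonzero term, and this term is positive.}

If the tests hold for $N$, they hold for its multiples, so \textit{we always take $N$ divisible by 12}. The first two tests are those of \cite[Section 6]{BG}. The last one refines the requirement $S_{i0}\ge0$ found there, and it holds with $r=1$ when all $S_{i0}$ are positive.

\stmt{Existence theorem}{$\rho$ has an admissible vector with linearly independent components if and only if it passes the four tests. In that case it has one for every sufficiently large allowed $c$.}

To make this quantitative, suppose that $\rho$ passes the first two tests. Let $M$ be the least positive integer such that all $M\rho(\gamma)$ have entries in $\Z[\zeta_N]$. Let $H$ be an upper bound for $N$, $d$, $M$ and all $|\rho(\gamma)_{ij}|$, and set
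\begin{equation}\label{eq:beta}
\beta=\log H+\max_{p\mid N}\;N_p\,\ord_p(NM).
\end{equation}

\stmt{Effective bound}{suppose that $\rho$ passes the first three tests, and that $S_{i0}\ge1/H$ for all $i$. Then for every allowed $c\ge C\beta$ there is an admissible $\X$ of central charge $c$ such that
\begin{equation}\label{eq:vir}
q^{c/24}\,(q)_\infty\,\X=(1-q)\,\ev0+\sum_{h\ge2}\mathbf{b}_h\,q^h ,
\end{equation}
where the $\mathbf{b}_h$ have nonnegative integer entries, and $(\mathbf{b}_h)_i=0$ if $i\ne0$ and $h<c/48$.}

The vectors $\mathbf{b}_h$ count Virasoro primaries of conformal weight $h$. The absence of $h=1$ means that there are no currents.

We shall use two classical facts. Let $g$ be a scalar modular form of even weight for $\Gamma(N)$, with poles allowed at the cusps and with coefficients in $\Q(\zeta_N)$.
\begin{enumerate}
\item[(a)] Each $g|\gamma$ has coefficients in $\Q(\zeta_N)$ with bounded denominators. The series $\sigma_\ell g$, obtained by conjugating the coefficients, is again such a form, and $\sigma_\ell(g|\gamma)=(\sigma_\ell g)|\gamma^{(\ell)}$. See \cite[Chapters 3 and 6]{Sh}.
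\item[(b)] If $g$ has $p$-integral coefficients and $\gamma\in\Gamma_0(N_p)$, then $g|\gamma$ has $p$-integral coefficients \cite[VII.3.12]{DR}.
\end{enumerate}
By (a), the rationality test implies that $\sigma_\ell f\in\wk{k}$ for every $f\in\wk{k}$ with coefficients in $\Q(\zeta_N)$.

\begin{proof}[Proof that the tests are necessary]
Let $\X$ be admissible with linearly independent components, so that its coefficient vectors span $\Q^d$. The congruence test follows from \cite[Corollary 7.3.4]{CDT}, applied to $\Delta^m\X$ for large $m$: a holomorphic vector-valued modular form with independent components and bounded denominators has a congruence multiplier. Applying (a) to the identity $\X|\gamma=\rho(\gamma)\X$ gives the rationality test. The leading coefficient of $\X|\gamma$ is $\rho(\gamma)\ev0$, so (b) gives the denominator test.

Finally, $(S\X)_j(iy)=\X_j(i/y)>0$ for all $y>0$. Letting $y\to\infty$, we see that the first nonzero coefficient of $(S\X)_j$ is positive. So a long enough initial segment of the nonzero coefficients of $\X$ satisfies the positivity test.
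\end{proof}

\section{Integral forms with prescribed singular part}\label{sec:lift}

Throughout Sections \ref{sec:lift}--\ref{sec:pos}, $\rho$ passes the congruence and rationality tests. Define the lattice
\[
\lat=\left\{\vv\in\Z^d\;\middle|\;\rho(\gamma)\vv\text{ is $p$-integral for all $p$ and all }\gamma\in\Gamma_0(N_p)\right\}.
\]
It contains $M\Z^d$, and the denominator test says that $\ev0\in\lat$. By (b), every coefficient of an integral form lies in $\lat$. In large enough weight this is the only restriction on the singular part. Put
\[
s_p=6+4\ord_p(NM),\qquad k_p=60+12\,s_p\,(N_p-1),\qquad k_*=\max_p k_p .
\]
Then $k_p=60$ for $p\nmid N$, and $k_*=O(\beta)$.

\stmt{Lifting lemma}{let $k\ge k_*$ be a multiple of 12. Let $R=\sum_{n<0}\vv_nq^n$ be a finite sum with $\vv_n\in\lat$ and $T\vv_n=e^{2\pi in}\vv_n$. Then $R$ is the singular part of an integral element of $\wk{k}$.}

We shall average a scalar form that is negligible at every cusp but one. At the cusps where $\rho$ has denominators, it must be negligible $p$-adically as well. The device of multiplying, before taking a trace, by a form that is highly divisible by $p$ at the unwanted cusps is due to Serre \cite{Se}.

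\begin{proof}
It suffices to find, for each $T$-eigenvector $\vv\in\lat$, an integral $F\in\wk{k}$ with
\begin{equation}\label{eq:lead}
F=q^\lambda\vv+\text{higher powers of }q,\qquad\lambda>0 .
\end{equation}
Indeed, suppose that an integral form first differs from $R$ at the exponent $n<0$. The discrepancy is a $T$-eigenvector $\vv\in\lat$, and adding $J^{\lambda-n}F$ removes it. All exponents lie in $\frac1N\Z$, so this process, started from $0$, terminates.

Fix $\vv$ and a prime $p$, and write $N=N_pN'$. Note that $N'\ge3$. We need four scalar forms.

For $(a,b)\in\Z^2$ nonzero modulo $N$, let $Y_{a,b}$ be the value of $(2\pi i)^{-3}\wp'$ at the point $(a\tau+b)/N$. It has weight 3, and $Y_{a,b}|\gamma=Y_{(a,b)\gamma}$. For $0\le a<N$ and $x=\zeta_N^bq^{a/N}$,
\[
Y_{a,b}=\frac{x(1+x)}{(1-x)^3}+\sum_{m,n\ge1}m^2q^{mn}\left(x^m-x^{-m}\right).
\]
Hence $N^3Y_{a,b}\in\Z[\zeta_N][[q^{1/N}]]$. For $0<a<N/2$, the series $Y_{a,0}=q^{a/N}+\cdots$ has integer coefficients. Since $N\ge12$, we can choose integers $0<a_1,\dots,a_4<N/2$, independently of $p$, such that $\lambda=\sum a_j/N$ satisfies $T\vv=e^{2\pi i\lambda}\vv$. Then $0<\lambda<2$. The first form is
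\[
w=Y_{a_1,0}Y_{a_2,0}Y_{a_3,0}Y_{a_4,0}=q^\lambda+\cdots .
\]

The second is $y_1$, where for $a$ coprime to $N$
\[
y_a=N^{-3}\sum_{b\bmod N}Y_{a,b}=\sum_{m\ge1}m^2\Biggl(\sum_{\substack{n\ge1\\ n\equiv a\ (N)}}q^{mn}-\sum_{\substack{n\ge1\\ n\equiv-a\ (N)}}q^{mn}\Biggr).
\]
We have $y_1=q+\cdots$, and $y_a=O(q^2)$ for $a\not\equiv\pm1$. If $N\mid\gamma_{21}$, then $y_1|\gamma=y_{\gamma_{11}}$.

The third is a form $\varphi$ of weight 84 for $\Gamma(N')$. It equals $1+O(q^6)$ at the cusp $\infty$ and is $O(q^6)$ at every other cusp, and all these expansions have coefficients in $\Z[1/N',\zeta_{N'}]$. To see that it exists, recall that the modular curve of level $N'$ is smooth and proper over this ring, and that its Hodge bundle satisfies $\omega^2\cong\Omega^1(\text{cusps})$ \cite[Chapter 1]{Ka}. Hence $H^1(\omega^{12})=0$, and every section of $\omega^{84}/\Delta^6\omega^{12}$ lifts to a section of $\omega^{84}$.

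The fourth is $u=\Delta(\tau)^{N_p}/\Delta(N_p\tau)\in1+q\Z[[q]]$, which has weight $12(N_p-1)$ for $\Gamma_0(N_p)$. For $\gamma\in\SL$, put $A=\gcd(N_p,\gamma_{21})$ and $D=N_p/A$. Then, for some integer $B$,
\[
u|\gamma=D^{12}\,\Delta(\tau)^{N_p}\Big/\Delta\!\left(\frac{A\tau+B}{D}\right).
\]
So if $N_p\nmid\gamma_{21}$, then $u|\gamma$ is $O(q)$ and is divisible by $p^{12}$.

Now set
\[
g=w\,(y_1/\Delta)^4\,\varphi\,u^{s_p}=q^\lambda+\cdots ,
\]
a $p$-integral form of weight $k_p$ for $\Gamma(N)$. The part of $g$ with exponents in $\lambda+\Z$ is
\[
g_\lambda=\frac1N\sum_{j\bmod N}e^{-2\pi ij\lambda}\,g|\sm1j01 ,
\]
and it too is $p$-integral. Let $U\subset\SLN$ consist of the matrices $\pm\sm1j01$, and define
\[
F_p=\sum_{\gamma\in U\backslash\SLN}(g_\lambda|\gamma)\,\rho(\gamma)^{-1}\vv\;\in\;\wk{k_p}.
\]
The trivial coset contributes $g_\lambda\vv$. Every other coset contributes $O(q^2)$. Indeed, $(y_1/\Delta)^4$ has poles of order at most 4, the other factors have none, and one of the following holds:
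\begin{enumerate}
\item $N_p\nmid\gamma_{21}$, and then $u^{s_p}|\gamma=O(q^6)$;
\item $N'\nmid\gamma_{21}$, and then $\varphi|\gamma=O(q^6)$;
\item $N\mid\gamma_{21}$ and $\gamma_{11}\not\equiv\pm1$, and then $(y_1/\Delta)^4|\gamma=O(q^4)$.
\end{enumerate}
So $F_p$ satisfies Eq.\eqref{eq:lead}.

Each term of $F_p$ is $p$-integral. If $N_p\mid\gamma_{21}$, this follows from (b) and from $\vv\in\lat$. Otherwise, the denominators coming from $w$, from $y_1^4$, from the average defining $g_\lambda$ and from $\rho$ divide $N^{12}$, $N^{24}$, $N$ and $M$ respectively. Their $p$-parts are cancelled by the factor $p^{12s_p}$ coming from $u^{s_p}$.

Choose a $\Z$-linear map $\Z[\zeta_N]\to\Z$ sending 1 to 1, and extend it to $\Q(\zeta_N)$. It is a linear combination of the $\sigma_\ell$, so applying it to the coefficients of $F_p$ gives another element of $\wk{k_p}$. Multiplying this by a power of $E_4$, we get a rational, $p$-integral $F_p'\in\wk{k}$ that satisfies Eq.\eqref{eq:lead}. By (a), its coefficients have a common denominator $m_p$, which may be taken prime to $p$. As $p$ varies the $m_p$ have no common factor, so some finite integer combination $\sum b_pm_p$ equals 1. Then $F=\sum b_pm_pF'_p$ is the required form.
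\end{proof}

\section{Rounding to an integral form}\label{sec:round}

The lifting lemma determines a form only up to the lattice of integral elements of $M_k(\rho)$. We now show that this lattice is not too sparse. Put
\[
W(n)=(1+n/k)^{2k}.
\]

\stmt{Rounding lemma}{let $k\ge\max(60,\log H)$ be even. For every $f\in M_k(\rho)$ there is an integral $f'\in M_k(\rho)$ such that
\[
\bigl|f'[n]_i-\re f[n]_i\bigr|\le e^{C_1k}\,W(n)\qquad\text{for all $i$ and all }n\ge0 .
\]}

\begin{proof}
The Eisenstein series of weight one for $\Gamma(N)$ are spanned by
\[
G_{a,b}=\kappa_{a,b}+\sum_{\substack{m,n\ge1\\ m\equiv a\ (N)}}\zeta_N^{bn}q^{mn/N}-\sum_{\substack{m,n\ge1\\ m\equiv-a\ (N)}}\zeta_N^{-bn}q^{mn/N},
\]
with $(a,b)$ nonzero modulo $N$. The constant term is $\frac12-\frac aN$ for $0<a<N$, and $\frac12(1+\zeta_N^b)/(1-\zeta_N^b)$ for $a=0$. Both $\SL$ and the $\sigma_\ell$ permute these series. The form $2NG_{a,b}$ has coefficients in $\Z[\zeta_N]$, and its values are $O\bigl(N^3\max(1,y^{-2})\bigr)$, where $y=\operatorname{Im}\tau$.

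By a theorem of Khuri-Makdisi \cite{Kh}, for $N\ge3$ the algebra generated by the $G_{a,b}$ contains all holomorphic modular forms for $\Gamma(N)$ of weight at least 2. Moreover, for even $t\ge14$,
\[
M_t(\Gamma(N))=E_4\,M_{t-4}(\Gamma(N))+E_6\,M_{t-6}(\Gamma(N)).
\]
This follows from the Koszul sequence of $E_4$ and $E_6$, since they have no common zero and $H^1(\omega^{t-10})=0$. Therefore $M_k(\Gamma(N))$ is spanned by products $\psi$ of powers of $E_4$ and $E_6$ with at most twelve factors $2NG_{a,b}$. Each such product satisfies
\[
|\psi(\tau)|\le N^{36}e^{O(k)}\max(1,y^{-2k}).
\]
Integrating along the line $y=(1+n/k)^{-1}$, and using $N\le H\le e^k$, gives $|\psi[n]|\le e^{O(k)}W(n)$.

Averaging over $\SLN$ maps $M_k(\Gamma(N))\otimes\C^d$ onto $M_k(\rho)$. So $M_k(\rho)$ is spanned by the integral forms
\[
\mathrm{Tr}_{\Q(\zeta_N)/\Q}\Biggl(\zeta_N^{\,a}\,M\sum_{\gamma\in\SLN}(\psi|\gamma)\,\rho(\gamma)^{-1}\ev{j}\Biggr).
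\]
By the rationality test, all Galois conjugates of the entries of $\rho$ are bounded by $H$. The coefficients of these forms are therefore at most $e^{O(k)}W(n)$ too. Choose a basis among them; it has at most $dkN^3=e^{O(k)}$ elements. Expand $f$ in this basis, and replace each coordinate by an integer nearest to its real part.
\end{proof}

\section{Positivity}\label{sec:pos}

Let $k$ be the least multiple of 12 that is at least $k_*$ and at least $C_0\log H$, where $C_0$ is sufficiently large. Thus $k=O(\beta)$. Whenever we write $f[n]_i$, it is understood that $T_{ii}=e^{2\pi in}$, since all other coefficients vanish.

For $T\vv=e^{2\pi im}\vv$, consider the vector-valued Poincar\'e series \cite{KM}
\[
\PS(q^m\vv)=\sum_\gamma(q^m|_k\gamma)\,\rho(\gamma)^{-1}\vv\;\in\;\wk{k},
\]
where $\gamma$ runs over the cosets of the stabilizer of $\infty$ in $\SL$. It converges absolutely, and we extend $\PS$ linearly to finite sums. The Lipschitz summation formula gives the standard expansion
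\[
\PS(q^m\vv)=q^m\vv+\sum_{n>0}q^n\,(2\pi)^kn^{k-1}\sum_{t\ge1}t^{-k}\,\Phi\!\left(-\frac{4\pi^2mn}{t^2}\right)\Pi_nK_t\,\vv ,
\]
where
\[
\Phi(x)=\sum_{j\ge0}\frac{x^j}{j!\,(j+k-1)!}\,.
\]
Here $\Pi_n$ projects onto the $e^{2\pi in}$-eigenspace of $T$. The Kloosterman sum $K_t$ has at most $t$ terms, each a phase times a matrix $\rho(\gamma)^{-1}$, and $K_1=S$.

For $\mu\ge0$ put $A_\mu(n)=(2\pi)^kn^{k-1}\Phi(4\pi^2\mu n)$. This increases with both $\mu$ and $n$. We have $\sum_{t\ge2}t^{1-k}\le2^{2-k}$, and the usual bound for the Bessel function $J_{k-1}$ says that $|\Phi(-x)|\le\Phi(0)$ for $x\ge0$. Writing $|\vv|=\sum_i|\vv_i|$, we get for $n\ge0$
\begin{align}
\bigl|\PS(q^{-\mu}\vv)[n]_i-(S\vv)_i\,A_\mu(n)\bigr|&\le2^{2-k}H|\vv|\,A_{\mu/4}(n)&&(\mu>0),\label{eq:polar}\\
\bigl|\bigl(\PS(q^m\vv)-q^m\vv\bigr)[n]_i\bigr|&\le2H|\vv|\,A_0(n)&&(m\ge0).\label{eq:holo}
\end{align}
The factor $2^{2-k}$ is the reason for working in large weight: it makes the term $t=1$ dominant even for the smallest $n$. Keeping only the term $j=2k$ of $\Phi$ gives $A_\mu(n)\ge(\mu/2k)^{2k}(n/3k)^{3k-1}$, and hence
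\begin{equation}\label{eq:lower}
\frac{A_\mu(n)}{\max(1,n)}\;\ge\;\frac{(\mu/2k)^{2k}}{303^{3k}\,k}\;W(n)\qquad\text{for }n\ge k/100 .
\end{equation}
So once $\mu/k$ is large, the main term exceeds the rounding errors for $n\ge k/100$. Smaller exponents have to be treated separately.

\stmt{Approximation lemma}{let $R$ be as in the lifting lemma. There is an integral $f\in\wk{k}$ with singular part $R$ for which the series $\epsilon=f-\re\PS(R)$, with the real part taken coefficientwise, has the following properties. The coefficients of $\epsilon$ and of $(1-q)\epsilon$ are positive for $0\le n\le k/100$, and they are at most $e^{C_2k}W(n)$ in absolute value for all $n\ge0$.}

\begin{proof}
Let
\[
Q=\sum_j\ \sum_{0\le m\le k/100}\bigl(\lfloor m\rfloor+1\bigr)\,\PS(q^m\ev{j})\;\in\;M_k(\rho),
\]
where $m$ runs over the exponents with $T_{jj}=e^{2\pi im}$. From $k!\ge(k/e)^k$ we get $A_0(n)\le18^kW(n)$ for all $n\ge0$, and $A_0(n)\le100\cdot5^{-k}$ for $n\le k/100$. By Eq.\eqref{eq:holo}, the coefficients of $Q$ are at most $e^{O(k)}W(n)$. For $0\le n\le k/100$, those of $(1-q)Q$ differ from 1 by at most $400H^2k^25^{-k}$, which is less than $1/2$.

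Let $f_0$ be an integral form with singular part $R$. Apply the rounding lemma to
\[
\PS(R)+e^{(C_1+2)k}Q-f_0\;\in\;M_k(\rho),
\]
and add the result to $f_0$. This gives $f$. The coefficients of $\epsilon$ differ from those of $e^{(C_1+2)k}\re Q$ by at most $e^{C_1k}W(n)$, which proves the upper bounds. For $n\le k/100$ we have $W(n)\le e^k$, so there the coefficients of $(1-q)\epsilon$ are at least $\frac12e^{(C_1+2)k}-2e^{(C_1+1)k}>0$. Those of $\epsilon$ are partial sums of these.
\end{proof}

\begin{proof}[Proof of the effective bound]
Put $\mu=c/24-k/6$. By taking $C$ large we may assume $\mu\ge C_3k$, with $C_3\ge1$ as large as we wish. The denominator test allows us to apply the approximation lemma to $R=q^{-\mu}\ev0$. Write the resulting form as $f=R+f^+$. We claim that $(1-q)f^+$ has positive coefficients for all $n\ge0$.

Comparing coefficients, and using $(j+1)(j+k)\le4^jk$, shows that $x\Phi(x/4)\le k\Phi(x)$ for $x\ge0$. Hence $A_{\mu/4}(n)\le A_\mu(n)/\max(1,n)$. Since $A_\mu(n)/n$ is increasing, we also have $A_\mu(n)-A_\mu(n-1)\ge A_\mu(n)/n$ for $n\ge1$. By Eq.\eqref{eq:polar}, the coefficient of $q^n$ in row $i$ of $(1-q)(\PS(R)-R)$ therefore has real part at least
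\[
\left(S_{i0}-2^{3-k}H\right)\frac{A_\mu(n)}{\max(1,n)}\;\ge\;\frac{1}{2H}\,\frac{A_\mu(n)}{\max(1,n)}\,.
\]
This is always nonnegative. For $n>k/100$ it exceeds $e^{C_2k}W(n)$ when $C_3$ is large, by Eq.\eqref{eq:lower}. Adding $(1-q)\epsilon$ proves the claim.

Now take
\[
\X=\left(\frac{J-24}{\Delta}\right)^{k/12}f\;\in\;\wk{0}.
\]
By the appendix, the scalar factor equals $q^{-k/6}(1-q+q^2g)/(q)_\infty$, where $g$ is a power series with nonnegative integer coefficients. So
\[
q^{c/24}(q)_\infty\X=(1-q)\ev0+q^2g\,\ev0+q^\mu(1-q)f^++q^{\mu+2}g\,f^+ .
\]
Since $\mu\ge2$ and $\mu\ge c/48$, this has the form required by Eq.\eqref{eq:vir}. No component vanishes, and dividing by $(q)_\infty$ shows that $\X$ has nonnegative coefficients.
\end{proof}

\begin{proof}[Proof that the tests are sufficient]
Take $\vv_1,\dots,\vv_r$ as in the positivity test. The test still holds if we append all the $\ev{j}$ to this sequence, and if we multiply $\vv_2,\vv_3,\dots$ by positive integers. So we may assume that the $\vv_s$ span $\C^d$ and lie in $\lat$.

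Let $c$ be allowed, and put $\mu=\mu_1=c/24-k/12$. For $s\ge2$ choose $\mu_s$ within distance 1 of $\mu\bigl(1-\frac{s-1}{2r}\bigr)$, with $T\vv_s=e^{-2\pi i\mu_s}\vv_s$. For large $c$ we have $\mu_1>\dots>\mu_r>\mu/2$. Apply the approximation lemma to $R=\sum_sq^{-\mu_s}\vv_s$. By Eq.\eqref{eq:polar},
\[
\PS(R)[n]_i=\sum_s(S\vv_s)_i\,A_{\mu_s}(n)+O\bigl(A_{\mu/4}(n)\bigr),
\]
with an implied constant independent of $n$ and $c$.

All Taylor coefficients of the entire function $\Phi$ are positive, so for fixed $0<\alpha<1$ we have $\Phi(\alpha x)/\Phi(x)\to0$ as $x\to\infty$. Hence, as $c\to\infty$, the first nonzero term of the sum dominates all the others and the error, uniformly for $n\ge1/N$. That term is positive. So $\re\PS(R)[n]_i\ge\alpha_0A_{\mu/2}(n)$ for all $n\ge0$ and all large $c$, with $\alpha_0>0$ fixed. By Eq.\eqref{eq:lower} and the approximation lemma, $f[n]_i>0$ for all $n\ge0$ once $c$ is large.

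Then $\X=f/\Delta^{k/12}$ is admissible of central charge $c$. Its components are linearly independent because the coefficients of $R$ span $\C^d$.
\end{proof}

\section{Modular categories}\label{sec:cat}

Let $\cat$ be a modular category over $\C$ (see \cite{EGNO} for background). Its simple objects $a$ have quantum dimensions $d_a$ and twists $\theta_a$, and $0$ is the unit object. We assume that all $d_a$ are positive, as they are when $\cat$ is unitary; then $d_a\ge1$. Put $\DD^2=\dim\cat=\sum d_a^2$, with $\DD>0$. Let $c$ satisfy
\begin{equation}\label{eq:gauss}
e^{2\pi ic/8}=\DD^{-1}\sum_ad_a^2\,\theta_a .
\end{equation}
In this section $S$ is the unitary $S$-matrix of $\cat$, with $S_{a0}=d_a/\DD$, and $T=e^{-2\pi ic/24}\operatorname{diag}(\theta_a)$. They define a representation $\varrho$ of $\SL$ in which $-1$ acts by charge conjugation.

\stmt{Main theorem}{let $P$ be the largest prime power dividing the order of the twist of $\cat$, with $P=1$ if the twist is trivial. For every $c\ge C\,P\log(2\dim\cat)$ satisfying Eq.\eqref{eq:gauss}, there is a vector $\chi=(\chi_a)$ of nonzero holomorphic functions on the upper half-plane such that
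\[
\chi(-1/\tau)=S\chi(\tau),\qquad\chi(\tau+1)=T\chi(\tau),
\]
and
\[
\chi=\frac{q^{-c/24}}{(q)_\infty}\Bigl((1-q)\,\ev0+\sum_{h\ge2}\mathbf{b}_h\,q^h\Bigr),
\]
where the $\mathbf{b}_h$ have nonnegative integer entries. In the sectors $a\ne0$, all conformal weights $h$ are at least $c/48$.}

We need the following known results. Put $N=12\ord(\theta)$.
\begin{enumerate}
\item The representation $\varrho$ passes the congruence and rationality tests for this $N$. The diagonal elements of $\SLN$ act by signed permutation matrices, and $\sigma_\ell(S)S^{-1}$ is one of these. This is \cite[Theorem II]{DLN}, which builds on \cite{CG,Ba,NS}.
\item The order of the twist divides $\DD^6$ in the ring of algebraic integers \cite{Et}.
\item For $x$ in the fusion algebra, let $\mathsf N_x$ be the matrix of multiplication by $x$. By Verlinde's formula, $x\mapsto S^{-1}\mathsf N_xS$ is an isomorphism onto the diagonal matrices, defined over $\Q(\zeta_N)$.
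\item For simple objects $a,b$ and $n\ge1$, there is a rotation operator $E$ on $\operatorname{Hom}(a,b^{\otimes n})$ with
\begin{equation}\label{eq:FS}
E^n=\theta_a^{-1},\qquad\operatorname{Tr}E=\left(ST^n\,\mathsf N_b\,T^{-n}S^{-1}\right)_{a0}.
\end{equation}
This is the formula of Ng and Schauenburg for the generalized Frobenius--Schur indicators \cite[Sections 2 and 5]{NS}, applied to the object $a\boxtimes0$ of the center $\cat\boxtimes\cat^{\mathrm{rev}}$.
\end{enumerate}

It remains to check the denominator test.

\stmt{Denominator lemma}{for every prime $p$ and every $\gamma\in\Gamma_0(N_p)$, the matrix $\varrho(\gamma)$ is $p$-integral.}

For $p\nmid N$ this amounts to the Cauchy theorem of \cite{BNRW}. Our proof adapts the congruence between indicators and tensor powers used there, which goes back to \cite{KSZ}.

\begin{proof}
Write $N=N_pN'$, and choose a power $n>1$ of $p$ with $N_p\mid n$ and $n\equiv1\pmod{N'}$. Let $L=\varrho\sm1011=ST^{-1}S^{-1}$. The matrices $T^n$ and $L^n$ generate the image of the factor $\mathrm{SL}_2(\Z/N')$ of $\SLN$. So $\varrho(\Gamma_0(N_p))$ is generated by $L^n$, $T$ and signed permutations, and it suffices to show that $L^n$ is $p$-integral.

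Let $\mathcal O$ be the localization of $\Z[\zeta_N]$ at a prime above $p$, let $\varpi$ be a uniformizer, and let $K$ be the fusion ring with coefficients in $\mathcal O$. The residue field is $\mathbb F_p(\zeta_{N'})$, on which the $n$-th power map is the identity. Put $G=T^nST^n$, and define a linear map of the fusion algebra to itself by
\[
\Psi(x)=G\,\mathsf N_x\,G^{-1}\ev0 .
\]
By Eq.\eqref{eq:FS}, for simple $b$ the coefficient of $a$ in $\Psi(b)$ is the trace of $\theta_a^nE$. The $n$-th power of this operator is $\theta_a^{n^2-1}$, a root of unity of $p$-power order. So its eigenvalues are roots of unity of $p$-power order, and its trace is integral and congruent to $\dim\operatorname{Hom}(a,b^{\otimes n})$ modulo $\varpi$. In other words, $\Psi(b)\equiv b^n$. Since $K$ is commutative, it follows that
\begin{equation}\label{eq:frob}
\Psi(x)\equiv x^n\pmod{\varpi K}\qquad\text{for all }x\in K .
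\end{equation}

By Verlinde's formula, $L^n=\mathsf N_z$ for some $z$ in the fusion algebra over $\Q(\zeta_N)$. As $n^2\equiv n\pmod N$, we have $z^n=z$. The element of $\SLN$ defining $L^n$ is trivial modulo $N_p$. Modulo $N'$ it agrees with the element defining $G$, both being $\sm1011$. So $G$ commutes with $L^n$, and $\Psi(z)=z$.

Suppose $z\notin K$, and let $t\ge1$ be minimal with $x=\varpi^tz\in K$. Then Eq.\eqref{eq:frob} gives
\[
x=\Psi(x)\equiv x^n=\varpi^{t(n-1)}x\equiv0\pmod{\varpi K},
\]
contradicting minimality. Hence $z\in K$, and $L^n=\mathsf N_z$ has entries in $\mathcal O$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $\rho$ be the restriction of $\varrho$ to the vectors fixed by charge conjugation, with one coordinate for each orbit of simple objects, as in the appendix of \cite{BG}. Each entry of $\rho(\gamma)$ is a sum of at most two entries of $\varrho(\gamma)$, and the vacuum column is unchanged. So $\rho$ passes the first three tests, its entries are at most 2 in absolute value, and $S_{a0}\ge1/\DD$. Also $d\le\DD^2$. We still have to bound $N$ and $M$.

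By (1), each ratio $\DD/\sigma_\ell(\DD)$ equals $\pm d_a$ for some $a$. It is thus an algebraic integer of norm 1 and of absolute value at least 1. Consequently $|\sigma_\ell(\DD)|\le\DD$, and $\DD$ has the same valuation $\nu_p$ at all primes above $p$, where valuations are normalized by $\ord_pp=1$. Taking norms gives $\prod_pp^{\nu_p}\le\DD$. By (2), $N\le12\DD^6$.

Every matrix $\varrho(\gamma)$ has the form $L^{j_1}T^{j_2}L^{j_3}T^{j_4}$, as one sees by row reduction in $\SLN$. Since $\DD S^{\pm1}$ has integral entries, so has $\DD^4\varrho(\gamma)$. By the denominator lemma, only primes dividing $N$ can divide $M$. Therefore $M\le\prod_{p\mid N}p^{4\nu_p+1}\le N\DD^4$.

So we may take $H=12\DD^{10}$. As $N_p\le4P$, Eq.\eqref{eq:beta} gives $\beta=O(P\log(2\dim\cat))$. The effective bound now yields an admissible vector for $\rho$, and we take $\chi_a$ to be its component at the orbit of $a$.
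\end{proof}

The denominator lemma did not use the positivity of the $d_a$. In an arbitrary modular category, the Frobenius--Perron column of $S$ has constant sign, and replacing $(S,T)$ by $(-S,-T)$ if necessary makes it positive. So the existence theorem gives nonnegative integral vectors in this case too, with the most singular term in the row labelling that column.

\section{Examples}\label{sec:ex}

The denominator test does not follow from the other three. Take the representation of the $A_1$ theory at level 1, for which $N=24$, and conjugate it by $\operatorname{diag}(1,1/5)$. The result has
\[
S=\frac1{\sqrt2}\begin{pmatrix}1&5\\1/5&-1\end{pmatrix}.
\]
It passes the congruence, rationality and positivity tests, but $S\ev0$ is not 5-integral. By (b), it has no admissible vector at any central charge.

Next, the logarithm in the main theorem cannot be improved. Let $\cat$ be the $n$-th power of the toric code, so that $\dim\cat=4^n$, $P=2$ and $8\mid c$. If $\chi$ is admissible, then $\eta^c\chi_0$ is a holomorphic form of weight $c/2$ for $\Gamma_0(2)$, with integer coefficients. It is therefore an integer combination of the forms
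\[
\bigl(2E_2(2\tau)-E_2(\tau)\bigr)^{c/4-2j}\left(\frac{\eta(2\tau)^{16}}{\eta(\tau)^8}\right)^{j}=q^j+\cdots,\qquad0\le j\le c/8 .
\]
After the transformation $\tau\mapsto-1/\tau$, the two bracketed forms have constant terms $-1/2$ and $2^{-8}$. So the constant term of the transform of $\eta^c\chi_0$ lies in $2^{-c}\Z$. But this constant term is $S_{00}=2^{-n}$. Hence
\[
c\ge n=\tfrac12\log_2\dim\cat .
\]
In particular, no single bound such as the $c\le16$ observed in \cite{WHL} holds in all ranks.

Finally, for general representations the factor $N_p$ in Eq.\eqref{eq:beta} is needed. Let $p\ge5$ be prime and $n\ge2$. Consider the Weil representation on functions on $\mathbb F_p^n\times\mathbb F_p^n$, for the quadratic form $x\cdot y$. Let $\delta$ be the delta function at the origin, and put $\varepsilon_t=\zeta_p^{\,t\,x\cdot y}$ for $t\in\mathbb F_p$. Then
\[
S\delta=p^{-n}\varepsilon_0,\qquad S\varepsilon_0=p^n\delta,\qquad S\varepsilon_t=\varepsilon_{-1/t}\quad(t\ne0),
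\]
and these $p+1$ functions span a subrepresentation $\rho$. As coordinates take the value $\X_0$ at the origin and, for $a\in\mathbb F_p$, the common value $\X_{(a)}$ at the nonzero points with $x\cdot y=a$. This $\rho$ inherits the four tests from the pointed modular category of the quadratic form. We may take $H=12p^n$, so $\beta=O(pn)$.

Let $\X$ be admissible for $\rho$. Its coefficient of $\delta$ is $F=\X_0-\X_{(0)}=q^{-c/24}+\cdots$. This is a modular function for $\Gamma_0(p)$, and $F(-1/\tau)=p^{n-1}\sum_a\X_{(a)}(\tau)$. So
\[
G=F^{12}\left(\frac{\Delta(p\tau)}{\Delta(\tau)}\right)^{n-1}=q^{(n-1)(p-1)-c/2}+\cdots
\]
has integer coefficients at both cusps of $\Gamma_0(p)$. Its trace to $\SL$ then lies in $\Z[J]$ and is congruent to $G$ modulo $p$. A nonzero element of $\mathbb F_p[J]$ cannot vanish at $q=0$, so
\[
c\ge2(n-1)(p-1).
\]
For this family the effective bound is thus sharp up to an absolute constant.

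\section{Summary and outlook}

We have determined which representations of the modular group have admissible vectors with linearly independent components, and shown that the representation of a unitary modular category is always among them. Consequently, modularity, integrality and positivity of characters can never rule out a unitary modular category. They can only rule out central charges below $C\,P\log(2\dim\cat)$. We have made no attempt to optimize $C$, and for a category of small rank the method of \cite{BG} remains the way to find the least central charge.

We do not know whether the factor $P$ is needed for modular categories. The last example of Section \ref{sec:ex} does not settle this, since it is only a subrepresentation of the representation of a category. In our proof $P$ enters solely through the lifting lemma, while rounding and positivity cost only a logarithm. So a lifting lemma in weight $O(\log(2\dim\cat))$ would give a bound of the optimal order.

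The vectors constructed here are far from unique, and we have no reason to think that any particular one belongs to a Vertex Operator Algebra. It would be interesting to know what further constraints come from correlation functions and from higher genus, and whether they too can be met at a central charge logarithmic in the dimension.

\appendix

\section{A scalar factor without currents}

Let $\mathcal V$ be the set of power series $Z=(1-q+q^2g)/(q)_\infty$ in which $g$ has nonnegative integer coefficients. In Section \ref{sec:pos} we used that all positive powers of $q^2(J-24)/\Delta$ lie in $\mathcal V$.

First, $\mathcal V$ is closed under multiplication. The series $(1-q)/(q)_\infty$ counts partitions with no part equal to 1, and for $n\ge2$ their number is nondecreasing in $n$. The coefficients of $g/(q)_\infty$ are nondecreasing as well. So each $Z\in\mathcal V$ equals $1+q^2z$, where $z$ and $(1-q)z$ have nonnegative coefficients. For $Z_1,Z_2\in\mathcal V$ we then have
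\[
(q)_\infty Z_1Z_2=(1-q+q^2g_1)(1+q^2z_2)=1-q+q^2\bigl(g_1+(1-q)z_2+q^2g_1z_2\bigr),
\]
so $Z_1Z_2\in\mathcal V$.

It remains to treat $Z=q^2(J-24)/\Delta$ itself. Write $(q)_\infty^{-23}=\sum p_nq^n$, so that $p_n$ counts partitions of $n$ into parts of 23 colors. Decreasing a smallest part by one maps the partitions of $n\ge1$ to those of $n-1$, with fibers of size at most 24. Hence $p_n\le24p_{n-1}$. Now
\[
(q)_\infty Z=\left(1-24q+196884q^2+\cdots\right)\sum_{n\ge0}p_nq^n ,
\]
where the omitted coefficients are positive. The product begins with $1-q$. For $n\ge2$, its coefficient of $q^n$ is at least $(196884-24^2)\,p_{n-2}>0$. So $Z\in\mathcal V$.

\begin{thebibliography}{99}

\bibitem{Ba} P. Bantay, \textit{The kernel of the modular representation and the Galois action in RCFT}, Commun. Math. Phys. \textbf{233} (2003), 423--438.

\bibitem{BG} P. Bantay and T. Gannon, \textit{Vector-valued modular functions for the modular group and the hypergeometric equation}, Commun. Number Theory Phys. \textbf{1} (2007), 651--680.

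\bibitem{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell and Z. Wang, \textit{Rank-finiteness for modular categories}, J. Amer. Math. Soc. \textbf{29} (2016), 857--881.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \textit{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem{CM} A. R. Chandra and S. Mukhi, \textit{Towards a classification of two-character rational conformal field theories}, JHEP \textbf{04} (2019), 153.

\bibitem{CG} A. Coste and T. Gannon, \textit{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B \textbf{323} (1994), 316--321.

\bibitem{DR} P. Deligne and M. Rapoport, \textit{Les sch\'emas de modules de courbes elliptiques}, in: Modular Functions of One Variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, \textit{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166.

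\bibitem{Et} P. Etingof, \textit{On Vafa's theorem for tensor categories}, Math. Res. Lett. \textbf{9} (2002), 651--657.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \textit{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem{EG} D. E. Evans and T. Gannon, \textit{The exoticness and realisability of twisted Haagerup--Izumi modular data}, Commun. Math. Phys. \textbf{307} (2011), 463--512.

\bibitem{GM} T. Gannon and S. Morrison, \textit{Modular data for the extended Haagerup subfactor}, Commun. Math. Phys. \textbf{356} (2017), 981--1015.

\bibitem{Hu} Y.-Z. Huang, \textit{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. \textbf{10} (2008), 871--911.

\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \textit{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006), no. 855.

\bibitem{Ka} N. M. Katz, \textit{$p$-adic properties of modular schemes and modular forms}, in: Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

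\bibitem{Kh} K. Khuri-Makdisi, \textit{Moduli interpretation of Eisenstein series}, Int. J. Number Theory \textbf{8} (2012), 715--748.

\bibitem{KM} M. Knopp and G. Mason, \textit{Vector-valued modular forms and Poincar\'e series}, Illinois J. Math. \textbf{48} (2004), 1345--1366.

\bibitem{MMS} S. D. Mathur, S. Mukhi and A. Sen, \textit{On the classification of rational conformal field theories}, Phys. Lett. B \textbf{213} (1988), 303--308.

\bibitem{NS} S.-H. Ng and P. Schauenburg, \textit{Congruence subgroups and generalized Frobenius--Schur indicators}, Commun. Math. Phys. \textbf{300} (2010), 1--46.

\bibitem{Ra} B. C. Rayhaun, \textit{Bosonic rational conformal field theories in small genera, chiral fermionization, and symmetry/subalgebra duality}, J. Math. Phys. \textbf{65} (2024), 052301.

\bibitem{Se} J.-P. Serre, \textit{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 191--268.

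\bibitem{Sh} G. Shimura, \textit{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.

\bibitem{TW} J. E. Tener and Z. Wang, \textit{On classification of extremal non-holomorphic conformal field theories}, J. Phys. A \textbf{50} (2017), 115204.

\bibitem{WHL} Y.-P. Wang, Y.-t. Huang and S. Lee, \textit{The landscape of rational conformal field theories I: bootstrapping characters}, arXiv:2612.49653.

\bibitem{Zh} Y. Zhu, \textit{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
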